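\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Determinantal Ideals And Curves]{The Linearity Of Artin Functions For Determinantal Ideals And Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mbf}{\mathbf}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tw}{\widetilde{w}}

\begin{document}

\begin{abstract}
We prove that generic determinantal ideals have linearly bounded Artin functions over every two-dimensional regular local ring containing an infinite field. The bound depends only on the size of the minors. The first case, $XY-ZW$ over $k[[T_1,T_2]]$, was left open by Dinh. Symmetric minors, Pfaffians and Pl\"ucker relations are treated as well. We also prove that the equations of an algebraic curve over a field $k$ have a linearly bounded Artin function over $k[[T_1,\ldots,T_d]]$ for every $d$.
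\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative with identity. If $(R,\m)$ is a regular local ring, then $\ord$ denotes the $\m$-adic order, regarded as a valuation of the fraction field. The value of a valuation on a matrix or an ideal is its least value on the entries or elements. We write $I_j(M)$ for the ideal of $j$-minors of a matrix $M$, with $I_0(M)=R$.

\begin{definition}
Let $(R,\m)$ be a Noetherian local ring and let $\mbf{f}$ be a finite system of polynomials in $R[X_1,\ldots,X_N]$. The {\it Artin function} of $\mbf{f}$ sends $n\geq 1$ to the least integer $\beta(n)$ such that every $\mbf{a}\in R^N$ with $\mbf{f}(\mbf{a})\subseteq\m^{\beta(n)}$ is congruent modulo $\m^n$ to a solution of $\mbf{f}=0$ in $R^N$. The system has the {\it linear approximation property} (LAP) if this function exists and $\beta(n)\leq cn$ for some constant $c$.
\end{definition}

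Artin functions exist over complete local rings (\cite{artin}, \cite{pp}); the survey \cite{survey} gives an account of the subject. Greenberg \cite{greenberg} showed that every system over a complete discrete valuation ring has LAP, and Spivakovsky \cite{spiva} announced the same in higher dimension. Rond found two counterexamples: $X^2-ZY^2$ over power series rings in at least two variables \cite{rond1}, and $XY-ZW$ over power series rings in at least three variables \cite{rond2}. The problem then became to decide which systems have LAP.

The positive results in dimension greater than one are mostly of two kinds. Some rest on the Artin--Rees lemma and Izumi's theorem. They cover linear systems, monomials, polynomials in one variable, and certain combinations of these (\cite{rond2}, \cite{dinh}). The others require the approximate solutions to stay away from the singular locus (\cite{elkik}, \cite{dinh}, \cite{rond3}, \cite{rond4}). Without that restriction, Rond obtained doubly exponential bounds over $k[[T_1,T_2]]$ for binomial ideals \cite{rond3} and for isolated singularities \cite{rond4}, under some hypotheses on $k$. We know of no better published bound, even for $XY-ZW$ or for the cusp $X^3-Y^2$.

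Dinh \cite{dinh} computed the Artin functions of determinantal ideals over discrete valuation rings. By Rond's second example they are not linear in dimension three, and the last remark of \cite{dinh} leaves open the case of $XY-ZW$ in dimension two.

Our main result, Theorem \ref{main}, settles dimension two for all generic determinantal ideals, over any infinite field. It says that a matrix whose $(r+1)$-minors lie in $\m^{C_rn}$ is congruent modulo $\m^n$ to a matrix of rank at most $r$. The constant $C_r$ does not depend on the ring or on the size of the matrix. Section 2 contains the proof.

In Section 3 we show that every curve over a field $k$ has LAP over $k[[T_1,\ldots,T_d]]$, whatever its singularities and whatever $d$. Hence a counterexample with coefficients in $k$ needs at least three unknowns, as in Rond's first example. Section 4 derives LAP in dimension two for other classical ideals, and shows that it can fail for a normal isolated singularity.

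\section{Main Theorem}

\begin{theorem}\label{main}
For each $r\geq 0$ there is an integer $C_r$ with the following property. Let $(R,\m)$ be a regular local ring of dimension $2$ containing an infinite field, let $n\geq 1$, and let $M$ be a $b\times a$ matrix over $R$ with
$$I_{r+1}(M)\subseteq \m^{C_rn}.$$
Then there are a $b\times r$ matrix $U$ and an $r\times a$ matrix $V$ over $R$ such that $M\equiv UV \pmod{\m^n}$. In particular every generic determinantal ideal has LAP over $R$.
\end{theorem}

The proof has two parts. We first approximate $M$ by a matrix of rank at most $r$ over the fraction field, with simple poles and small residues. We then remove the poles. How small a residue has to be depends on the conductor of the polar curve. The first part must therefore trade poles along very singular curves for poles along milder ones.

The statement involves only the rings $R/\m^i$, so we may complete. For the rest of the proof
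$$R=k[[x,t]],\qquad O=k[[x]],\qquad K=k((x)),$$
where $k$ is infinite, and $Q$ is the fraction field of $R$. We write $g'$ for $\partial g/\partial t$, and $v$ for the valuation of $\overline{K}$ with $v(x)=1$. The word {\it general} refers to a nonempty Zariski open set of parameters in $k$.

A {\it branch} is an irreducible distinguished polynomial $p\in O[t]$. Every nonzero $g\in R$ is the product of a unit, a power of $x$ and some branches. If $g\notin xR$, then $\deg g$ denotes the order of $g(0,t)$, which is the sum of the degrees of these branches.

For a branch $p$, put $A_p=R/pR$. Let $\overline{A}_p$ be its normalization and $K_p$ its fraction field. Let $v_p$ be the valuation of $K_p$ with $v_p(x)=1$. We also apply $v_p$ to elements of $R_{(p)}$, so that $v_p(g)=v(g(\theta))$ for any root $\theta$ of $p$. Finally, put
$$\kappa(p)=\min\{i\geq 0: x^i\overline{A}_p\subseteq A_p\}.$$
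The classical inclusion $p'\overline{A}_p\subseteq A_p$ gives
\begin{equation}\label{cond}
\kappa(p)\leq\lceil v_p(p')\rceil .
\end{equation}

\begin{definition}
An element $g\in Q$ is {\it $n$-admissible} if its denominator is, up to a unit, a product of distinct branches $p$, each of which satisfies
$$\deg p\leq n\quad\text{and}\quad v_p(pg)\geq 8\max\{n,\kappa(p)\}.$$
\end{definition}

The $n$-admissible elements form an additive group containing $R$. The first lemma removes their poles. It makes no assumption on the number of poles or on their mutual position.

\begin{lemma}\label{poles}
Let $M^*$ be a $b\times a$ matrix over $Q$ of rank at most $r$ with $n$-admissible entries. Then there are matrices $U,V$ over $R$, of sizes $b\times r$ and $r\times a$, with $\ord(M^*-UV)\geq n$.
\end{lemma}

\begin{proof}
Below, $p$ ranges over the branches occurring in the denominators of $M^*$. Let $\pi$ be their product and put $e_p=\max\{n,\kappa(p)\}$. The $R$-linear map
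$$\res\colon \pi^{-1}R^b\longrightarrow\bigoplus_pK_p^b,\qquad y\longmapsto (py \bmod p)_p,$$
has kernel $R^b$. Let $E\subseteq Q^b$ be the column space of $M^*$. Put
$$F^+=E\cap\pi^{-1}R^b,\qquad \Lambda=\res(F^+),\qquad W=K\Lambda.$$
Then $\Lambda$ is an $O$-lattice in $W$. Since $(R/\pi R)[1/x]=\prod K_p$, we have $W=\bigoplus W_p$, where $W_p$ is a $K_p$-subspace of $K_p^b$.

For each $p$ choose an $\overline{A}_p$-basis of $x^{4e_p}(W_p\cap\overline{A}_p^{\,b})$. Let $(\varepsilon_i)$ be the union of these bases, and let $p(i)$ be the branch belonging to $\varepsilon_i$. For a set $S$ of indices put
$$W_S=\bigoplus_{i\in S}K_{p(i)}\varepsilon_i,\qquad L_S=\bigoplus_{i\in S}\overline{A}_{p(i)}\varepsilon_i,\qquad \Lambda_S=\Lambda\cap W_S.$$
For two $O$-lattices in the same space, write
$$[L:L']=\operatorname{length}\big(L/(L\cap L')\big)-\operatorname{length}\big(L'/(L\cap L')\big).$$
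Choose $S$ so that $[L_S:\Lambda_S]$ is as large as possible. Writing $p=p(i)$, we claim:
\begin{enumerate}
\item[(a)] if $i\in S$, the $i$-th coordinate of every element of $\Lambda_S$ lies in $x^{-e_p}\overline{A}_p$;
\item[(b)] if $i\notin S$, every element of $x^{e_p}\overline{A}_p$ is the $i$-th coordinate of an element of $\Lambda_{S\cup\{i\}}$.
\end{enumerate}
Let $J\subset K_p$ be the set of $i$-th coordinates of the elements of $\Lambda_{S\cup\{i\}}$. It is a nonzero fractional ideal of $A_p$. If $z\in J$ has least valuation, then
$$x^{e_p}z\overline{A}_p\subseteq zA_p\subseteq J\subseteq z\overline{A}_p.$$
By additivity of lengths,
$$[\overline{A}_p:J]=[L_{S\cup\{i\}}:\Lambda_{S\cup\{i\}}]-[L_{S\setminus\{i\}}:\Lambda_{S\setminus\{i\}}].$$
If $i\in S$, this number is nonnegative, so $v_p(x^{e_p}z)\geq 0$, which gives (a). If $i\notin S$, it is nonpositive, so $v_p(z)\leq 0$, which gives (b).

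Let $F=\{y\in F^+:\res(y)\in W_S\}$. It contains $E\cap R^b$, so it spans $E$. Moreover $x$ is a nonzerodivisor on $\pi^{-1}R^b/F$. By the Auslander--Buchsbaum formula $F$ is free. Let $U^*$ be a matrix whose columns form a basis of $F$, and write $M^*=U^*V^*$ with $V^*$ over $Q$. We show that the entries of $U^*$ and $V^*$ lie in
\begin{equation}\label{almost}
R+\sum_p\frac{x^{2e_p}}{p}R.
\end{equation}

If $y\in F$, then by (a) the $p$-component of $\res(y)$ lies in $x^{3e_p}\overline{A}_p^{\,b}\subseteq x^{2e_p}A_p^b$. Hence $y-\sum x^{2e_p}g_p/p$ is in the kernel of $\res$ for suitable $g_p\in R^b$. This proves the assertion for $U^*$.

Now let $y$ be a column of $M^*$. By admissibility, $\res(y)=\sum a_i\varepsilon_i$ with $v_{p(i)}(a_i)\geq 4e_{p(i)}$. For $i\notin S$, use (b) to choose $y_i\in F^+$ such that $\res(y_i)$ lies in $\Lambda_{S\cup\{i\}}$ and has $i$-th coordinate $x^{-2e_{p(i)}}a_i$. Then
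$$y-\sum_{i\notin S}x^{2e_{p(i)}}y_i\in F\qquad\text{and}\qquad p(i)y_i\in F.$$
This proves the assertion for $V^*$.

Since $\ord(x^{2e_p}/p)\geq n$, it follows from (\ref{almost}) that there are $U,V$ over $R$ with $\ord(U^*-U)\geq n$ and $\ord(V^*-V)\geq n$. Then $\ord(M^*-UV)\geq n$. If $\dim E<r$, we add zero columns to $U$ and zero rows to $V$.
\end{proof}

Simple poles will come from the following lemma of Bertini type. The parameters $\eta$ make it valid in every characteristic.

\begin{lemma}\label{generic}
Let $\Phi\in R[Z_1,\ldots,Z_N]$ have degree at most $1$ in each variable, and suppose that the ideal $I$ generated by its coefficients contains a power of $\m$. For general $\gamma,\eta\in k^N$, the element $\delta=\Phi(\gamma+t\eta)$ is not divisible by $x$, has degree $\min\{\deg g:g\in I\setminus xR\}$, and satisfies
$$v_p(\delta')\leq v_p(I)\quad\text{for every branch $p$ of $\delta$}.$$
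In particular the roots of $\delta$ are simple.
\end{lemma}

\begin{proof}
Let $d$ be the minimum in the statement. Modulo $x$ we have $\Phi=\varphi(Z)t^d+\cdots$ with $0\neq\varphi\in k[Z]$. Thus $\deg\delta=d$ whenever $\varphi(\gamma)\neq 0$.

We first prove the inequality over the field $k(\gamma,\eta)$, with $\gamma,\eta$ indeterminates. Let $\theta$ be the image of $t$ in $K_p$ and put $z=\gamma+\theta\eta$. Let $L_0$ be the closure of $K(\theta)$ in $K_p$, let $L_1=L_0(z)$, and let $\ell_0\subseteq\ell_1$ be their residue fields. Substituting $\theta$ for $t$ turns $\Phi$ into a nonzero polynomial $\Phi_\theta\in L_0[Z]$ that vanishes at $z$. Hence
$$\operatorname{trdeg}_k\ell_0\leq 1,\qquad \operatorname{trdeg}_{\ell_0}\ell_1\leq\operatorname{trdeg}_{L_0}L_1\leq N-1.$$
The residue of $z$ is $\gamma$, so $\ell_1$ is algebraic over $k(\gamma)$. Therefore $\eta_1,\ldots,\eta_N$ are algebraically independent over $\ell_1$. Write $\partial_i=\partial/\partial Z_i$. By the chain rule, $\delta'(\theta)$ differs from $\sum\eta_i\,\partial_i\Phi_\theta(z)$ by an element of $L_1$. Consequently
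$$v_p(\delta')\leq\min_iv_p\big(\partial_i\Phi_\theta(z)\big).$$

Divide $\Phi_\theta$ by a coefficient of valuation $v_p(I)$, and let $0\neq\Psi\in\ell_0[Z]$ be the reduction of the result. It suffices to show that $\partial_i\Psi(\gamma)\neq 0$ for some $i$. We have $\Psi(\gamma)=0$ and $\operatorname{trdeg}_{\ell_0}\ell_0(\gamma)\geq N-1$. So the ideal of $\gamma$ in $\ell_0[Z]$ is generated by an irreducible factor $\Psi_1$ of $\Psi$. Choose a variable $Z_i$ occurring in $\Psi_1$. Then $\partial_i\Psi$ is nonzero and does not involve $Z_i$. It is thus not divisible by $\Psi_1$, as required.

It remains to specialize. Put $B=k[\gamma,\eta,1/\varphi(\gamma)]$. By Weierstrass division, $B[[x,t]]/(\delta)$ is free of rank $d$ over $B[[x]]$. For a coefficient $g$ of $\Phi$, let $P_g(Y)\in B[[x]][Y]$ be the norm of $\delta'Y-g$. Under any map from $B$ to a field it becomes
$$\prod_{\delta(\theta)=0}\big(\delta'(\theta)Y-g(\theta)\big).$$
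The inequalities of the lemma therefore hold exactly when, for each $g$, the coefficient of $Y^d$ is nonzero and has the least $x$-adic order among the coefficients of $P_g$. We have shown this over $k(\gamma,\eta)$. It persists under every specialization that does not kill the lowest term of the coefficient of $Y^d$.
\end{proof}

For branches $p$ and $q$ put $\langle p,q\rangle=v_p(q)/\deg q$, so that $\langle p,p\rangle=\infty$. The next two lemmas are classical. The first is the strong triangle inequality of P\l oski \cite{ploski}. The second belongs to the theory of key polynomials of MacLane \cite{maclane} and Okutsu \cite{okutsu}. We include proofs because $k$ need not be algebraically closed or perfect.

\begin{lemma}\label{triangle}
For all branches $p,q,u$ we have $\langle p,q\rangle=\langle q,p\rangle$ and $\langle p,u\rangle\geq\min\{\langle p,q\rangle,\langle q,u\rangle\}$, with equality if $\langle p,q\rangle\neq\langle q,u\rangle$.
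\end{lemma}

\begin{proof}
Let $\rho(p,q)$ be the largest value of $v(\alpha-\theta)$, where $\alpha$ is a root of $p$ and $\theta$ is a root of $q$. Conjugating roots shows that $\rho(p,u)\geq\min\{\rho(p,q),\rho(q,u)\}$. Fix a root $\theta$ of $q$, and for $\rho\geq 0$ put
$$\psi_q(\rho)=\frac{1}{\deg q}\sum_{q(\tau)=0}\min\{\rho,v(\theta-\tau)\},$$
the roots being counted with multiplicity. This increasing function does not depend on $\theta$, and $\langle p,q\rangle=\psi_q(\rho(p,q))$.

The left derivative of $\psi_q$ at $\rho$ is the proportion of the roots of $q$ that lie in the disc $v(\,\cdot-\theta)\geq\rho$. This is the reciprocal of the number of conjugates of the disc. Hence $\psi_p=\psi_q$ on $[0,\rho(p,q)]$. Symmetry and the inequality follow, and the last assertion is a formal consequence of these.
\end{proof}

Two observations relate this pairing to $\kappa$. A nonzero element of $\overline{A}_p$ can be written $g/x^i$, with $g\in O[t]\setminus xO[t]$ a polynomial of degree less than $\deg p$, and then $i\leq v_p(g)$. So for $s\geq 0$,
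\begin{equation}\label{upper}
\text{if $\langle p,u\rangle\leq s$ whenever $\deg u<\deg p$, then $\kappa(p)\leq s\deg p$.}
\end{equation}
If $g\in O[t]$ is monic of degree less than $\deg p$, then $g/x\notin A_p$, and so
\begin{equation}\label{lower}
v_p(g)<\kappa(p)+1.
\end{equation}

\begin{lemma}\label{key}
Let $p$ be a branch of degree $d\geq 2$. There are branches $q_0,\ldots,q_m$, of degrees $1=d_0<\cdots<d_m<d_{m+1}=d$, such that the numbers $s_{-1}=0$ and $s_j=\langle p,q_j\rangle$ increase strictly and satisfy:
\begin{enumerate}
\item[(i)] $\langle p,u\rangle\leq s_{j-1}$ for every branch $u$ of degree less than $d_j$, for $0\leq j\leq m+1$;
\item[(ii)] $d_{j+1}\geq 2d_j$ for $j<m$;
\item[(iii)] $\kappa(p)\leq ds_m\leq 2\kappa(p)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i<d$ let $s(i)=\max\{\langle p,u\rangle:\deg u\leq i\}$. The maximum exists by (\ref{lower}), because $v_p$ is discrete. Put $s(0)=0$. Let $d_0,\ldots,d_m$ be the integers $i$ with $s(i)>s(i-1)$, and let $q_j$ attain $s(d_j)$. Then (i) holds.

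Suppose $j<m$ and $d_{j+1}<2d_j$. Divide to get $q_{j+1}=gq_j+h$, where $g$ is monic of degree $d_{j+1}-d_j<d_j$ and $h\neq 0$ has degree less than $d_j$. By (i) and Lemma \ref{triangle}, $\langle p,u\rangle=\langle q_j,u\rangle$ for every branch $u$ of $h$. Hence
$$v_p(h)=v_{q_j}(h)=v_{q_j}(q_{j+1})=d_{j+1}s_j.$$
On the other hand, $v_p(gq_j)\leq(d_{j+1}-d_j)s_{j-1}+d_js_j<d_{j+1}s_j$. Thus $v_p(q_{j+1})<d_{j+1}s_j$, a contradiction. This proves (ii).

The first inequality of (iii) is (\ref{upper}). For the second, apply (\ref{lower}) to a power of $q_m$ whose degree lies in $[d/2,d)$.
\end{proof}

The next lemma provides the milder curves. Given a very singular branch $p$, it produces a function $w/\tw$ which is small on $p$. Along the poles of this function, a prescribed ideal is very small in comparison with the conductor.

\begin{lemma}\label{cutoff}
For each integer $\ell\geq 1$ there is an integer $C\geq 1$ with the following property. Let $n\geq 1$, let $p$ be a branch with $\kappa(p)\geq Cn$, and let $I$ be an ideal with $v_p(I)\geq v_p(p')$. Then there are a distinguished polynomial $w$ with $1\leq\deg w<\deg p$ and integers $e\geq n$, $f\geq 16n$ such that:
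\begin{enumerate}
\item[(i)] $v_p(w)>f$;
\item[(ii)] every branch $u$ with $v_u(w)\geq f/2$ satisfies $v_u(I)\geq\ell e$;
\item[(iii)] for general $\gamma,\eta\in k$, the element $\tw=w-x^f(\gamma+t\eta)$ is squarefree, and each of its branches $u$ satisfies $\kappa(u)\leq e$ and $v_u(\tw/u)\leq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=32\ell$ and $C=64L^{L+1}$. Since $\kappa(p)>0$ we have $d=\deg p\geq 2$, and we use the notation of Lemma \ref{key}. By (\ref{cond}) and part (iii) of that lemma,
$$v_p(I)>\kappa(p)-1\geq ds_m/2-2\geq ds_m/4.$$
We first show that, for $0\leq s\leq s_m$ and every branch $u$,
\begin{equation}\label{spread}
\langle u,p\rangle\geq s\ \Longrightarrow\ v_u(I)\geq ds/4.
\end{equation}
Let $0\neq g\in I$. If some branch $q$ of $g$ has $\langle p,q\rangle>s_m$, then $\deg q\geq d$ and $\langle u,q\rangle\geq s$, so $v_u(g)\geq ds$. Otherwise every branch $q$ of $g$ satisfies
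$$\langle u,q\rangle\geq\min\{s,\langle p,q\rangle\}\geq (s/s_m)\langle p,q\rangle.$$
Then $v_u(g)\geq(s/s_m)v_p(g)\geq ds/4$. This proves (\ref{spread}).

Let $j\leq m$ be the largest index such that $d_j\leq d/L$ or $s_{j-1}\leq s_j/L$. The index $0$ satisfies the second condition, so $j$ exists. The degrees $d_{j+1},\ldots,d_m$ lie between $d/L$ and $d$, so $m-j\leq L$ by Lemma \ref{key}(ii). Hence $s_j\geq s_m/L^L$, and the number $h=ds_j$ is at least $64Ln$.

If $d_j\leq d/L$, let $w$ be the highest power of $q_j$ of degree at most $d/L$. Otherwise let $w=q_j$. In both cases $D=\deg w$ lies in $[d/(2L),d)$, and $v_p(w)=Ds_j\geq h/(2L)\geq 32n$. Put
$$f=\lceil Ds_j/2\rceil,\qquad e=\lceil h/L\rceil.$$
Then $e\geq n$, $f\geq 16n$, and (i) holds. If $v_u(w)\geq f/2$, then $\langle u,q_j\rangle\geq s_j/4$, hence $\langle u,p\rangle\geq s_j/4$. By (\ref{spread}) we get $v_u(I)\geq h/16\geq\ell e$, which is (ii).

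For (iii), apply Lemma \ref{generic} to $w-x^fZ$. It shows that $\tw$ is squarefree of degree $D$, and that each of its branches $u$ satisfies
$$v_u(\tw/u)+v_u(u')=v_u(\tw')\leq f.$$
If $d_j\leq d/L$, then $f<Ds_j\leq h/L\leq e$, and (iii) follows from (\ref{cond}).

Suppose instead that $d_j>d/L$, so that $w=q_j$ and $s_{j-1}\leq s_j/L$. From $v_u(w)\geq f$ we get $\langle u,p\rangle\geq s_j/2>s_{j-1}$. Hence $\deg u\geq d_j$, and $\tw/u$ is a unit. For every branch $q$ of degree less than $d_j$ we have $\langle u,q\rangle=\langle p,q\rangle\leq s_{j-1}$. By (\ref{upper}), $\kappa(u)\leq d_js_{j-1}\leq h/L\leq e$.
\end{proof}

We can now put these pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $r$, starting from $C_0=1$. Let $r\geq 1$, let $C$ be the constant of Lemma \ref{cutoff} for $\ell=9r$, and put
$$C_r=8(r+1)C^rC_{r-1}.$$
Suppose $I_{r+1}(M)\subseteq\m^{C_rn_0}$, and put $n=C_{r-1}n_0$. If $I_r(M)\subseteq\m^n$, the induction hypothesis gives a factorization modulo $\m^{n_0}$. So assume $\ord I_r(M)<n$. We shall find a factorization modulo $\m^n$. Put
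$$n_j=C^{j-1}n\quad(1\leq j\leq r+1),\qquad \beta=C_rn_0=8(r+1)n_{r+1}.$$

\medskip
\noindent{\it Step 1: general position.}
We may assume $b>r$. Since $k$ is infinite, a linear change of coordinates ensures that $I_r(M)$ contains an element $g\notin xR$ with $\deg g=\ord I_r(M)$.

Adjoin to $M$ the $2b$ columns obtained by multiplying the standard basis of $R^b$ by $x^\beta$ and by $t^\beta$. This preserves our assumptions, and a factorization of the larger matrix gives one of $M$. So we may assume that $I_j=I_j(M)$ contains a power of $\m$ for every $j\leq r+1$.

For generic square matrices $G$ and $H$, the leading principal $j$-minor of $GMH$ has degree at most $1$ in each entry of $G$ and $H$. By the Cauchy--Binet formula its coefficients generate $I_j$. We apply Lemma \ref{generic} and replace $M$ by $GMH$, for suitable invertible $G,H$ over $R$. The leading principal minors $\delta_0=1,\delta_1,\ldots,\delta_r$ of $M$ are then not divisible by $x$, have degree at most $\ord I_r<n$, and satisfy
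\begin{equation}\label{pivot}
v_p(\delta_j/p)+v_p(p')=v_p(\delta_j')\leq v_p(I_j)\quad\text{for every branch $p$ of $\delta_j$}.
\end{equation}
Moreover $\deg\delta_r=\ord\delta_r$. Each branch $p$ of $\delta_r$ thus has $\deg p=\ord p$, that is, $v_p(\m)=1$.

For a branch $u$ and $1\leq j\leq r+1$, put $\sigma_j(u)=v_u(I_j)-v_u(I_{j-1})$. These are the valuations of the first elementary divisors of $M$ over $\overline{A}_u$. Therefore
\begin{equation}\label{smith}
0\leq\sigma_1(u)\leq\cdots\leq\sigma_{r+1}(u),\qquad \sigma_j(u)\geq v_u(I_j)/j.
\end{equation}

For $0\leq j\leq r$, let $M_j$ be the unique matrix over $Q$ of rank $j$ that has the same first $j$ rows and the same first $j$ columns as $M$. By the Schur complement formula,
$$M-M_j=D_j/\delta_j,$$
where $D_j$ has its entries in $I_{j+1}$.

\medskip
\noindent{\it Step 2: a partition of unity.}
Let $1\leq j\leq r$. For each branch $p$ of $\delta_j$ with $\kappa(p)\geq n_{j+1}=Cn_j$, apply Lemma \ref{cutoff} to $n_j$, $p$ and $I_j$. This is allowed by (\ref{pivot}). Repeat the resulting triple $(w,e,f)$ a number $N_p$ of times, where
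$$N_p\,(v_p(w)-f)\geq 8\kappa(p).$$
We say that these triples have {\it level} $j$. Doing this for all $j$ and $p$ gives a finite family $(w_i,e_i,f_i)$, with $\deg w_i<n$. Put $\tw_i=w_i-x^{f_i}(\gamma_i+t\eta_i)$, where all the $\gamma_i,\eta_i$ are general.

Let $u$ be a branch of some $\delta_j$, or of some $\tw_l$ with $l\neq i$. We claim that
\begin{equation}\label{nocancel}
v_u(\tw_i)=\min\{v_u(w_i),f_i\}.
\end{equation}
As $\gamma_i\neq 0$, this can fail only if $w_i/x^{f_i}$ has residue $\gamma_i$ for the valuation $v_u$. For the branches of the $\delta_j$, this excludes finitely many values of $\gamma_i$. If $u$ is a branch of $\tw_l$, then $w_l/x^{f_l}$ has residue $\gamma_l$. The two elements $w_i/x^{f_i}$ and $w_l/x^{f_l}$ of $K[t]$ are algebraically dependent over $K$. So they satisfy a polynomial $P\in O[Y_1,Y_2]$ whose reduction $\overline{P}$ modulo $x$ is nonzero. It suffices to require $\overline{P}(\gamma_i,\gamma_l)\neq 0$, and the claim follows.

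In particular the $\tw_i$ are prime to each other and to the $\delta_j$. For $u$ as in (\ref{nocancel}) we also get
\begin{equation}\label{values}
\begin{aligned}
v_u(w_i/\tw_i)&=\max\{0,\,v_u(w_i)-f_i\},\\
v_u(1-w_i/\tw_i)&=\max\{0,\,f_i-v_u(w_i)\}.
\end{aligned}
\end{equation}

Let $\chi_j$ be the product of the fractions $w_i/\tw_i$ of level $j$, and put $\chi_{r+1}=0$. Define
$$\lambda_j=\chi_1\cdots\chi_j(1-\chi_{j+1})\quad(0\leq j\leq r),\qquad M^*=\sum_{j=0}^r\lambda_jM_j.$$
The rows of every $M_j$ lie in the $Q$-span of the first $r$ rows of $M$. Hence $M^*$ has rank at most $r$. Since $\sum\lambda_j=1$, we have
$$M-M^*=\sum_{j=0}^r\Theta_j,\qquad\text{where }\Theta_j=\lambda_jD_j/\delta_j.$$

We have $\ord\tw_i=\ord w_i<n$ and $\ord(1-w_i/\tw_i)\geq f_i-n\geq 2n$. Thus $\ord\lambda_j\geq 2n$ for $j<r$, and $\ord\lambda_r=0$. Also $\ord\delta_j<n$ for all $j$, and $\ord D_r\geq\beta$. Therefore
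\begin{equation}\label{close}
\ord(M-M^*)\geq n.
\end{equation}

We now show that the entries of each $\Theta_j$ are $n$-admissible. Their poles are simple and are branches of $\delta_j$ or of the $\tw_i$, so they have degree less than $n$. It remains to estimate the residues.

\medskip
\noindent{\it Step 3: the residue of $\Theta_j$ at a branch $p$ of $\delta_j$.}
By (\ref{pivot}),
$$v_p(p\Theta_j)\geq v_p(\lambda_j)+\sigma_{j+1}(p).$$
By (\ref{values}), every factor of $\lambda_j$ has nonnegative valuation at $p$. If $\kappa(p)\geq n_{j+1}$, then $v_p(\chi_j)\geq 8\kappa(p)$ by the choice of $N_p$, and we are done.

If $\kappa(p)<n_{j+1}$, it suffices to show that $v_p(p\Theta_j)\geq 8n_{j+1}$. For $j=r$ we have $v_p(\m)=1$, so $\sigma_{r+1}(p)\geq\beta/(r+1)=8n_{r+1}$ by (\ref{smith}). Let $j<r$. If $v_p(w_i)\geq f_i/2$ for some triple of level $j+1$, then Lemma \ref{cutoff}(ii) and (\ref{smith}) give
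$$\sigma_{j+1}(p)\geq 9re_i/(j+1)\geq 9n_{j+1}.$$
Otherwise (\ref{values}) gives $v_p(1-w_i/\tw_i)\geq f_i/2\geq 8n_{j+1}$ for all triples of level $j+1$. Then $v_p(1-\chi_{j+1})\geq 8n_{j+1}$, and again we are done.

\medskip
\noindent{\it Step 4: the residue of $\Theta_j$ at a branch $u$ of $\tw_i$.}
Let $h$ be the level of $(w_i,e_i,f_i)$. There is no pole unless $h\leq j+1$. In that case (\ref{values}) and Lemma \ref{cutoff}(iii) give
$$v_u(u\lambda_j)\geq v_u(w_i)-v_u(\tw_i/u)\geq f_i-e_i.$$

For $g\in I_j$, Weierstrass division and partial fractions give
$$\frac{g}{\delta_j}=g_0+\sum_{\delta_j(\theta)=0}\frac{g(\theta)}{\delta_j'(\theta)}\cdot\frac{1}{t-\theta},\qquad g_0\in R.$$
The coefficients $g(\theta)/\delta_j'(\theta)$ have nonnegative valuation by (\ref{pivot}). If $\tau$ is a root of $u$, then $v(\tau-\theta)\leq v(\tw_i(\theta))\leq f_i$ by (\ref{nocancel}). Evaluating at $\tau$, we obtain $v_u(\delta_j)\leq v_u(I_j)+f_i$.

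Combining these estimates with (\ref{smith}) and Lemma \ref{cutoff}(ii), we get
$$v_u(u\Theta_j)\geq\sigma_{j+1}(u)-e_i\geq\sigma_h(u)-e_i\geq 9re_i/h-e_i\geq 8e_i.$$
This suffices, because $e_i\geq\max\{n,\kappa(u)\}$.

\medskip
We have shown that $M^*=M-\sum\Theta_j$ has $n$-admissible entries. By Lemma \ref{poles} and (\ref{close}) there are $U,V$ over $R$ with $\ord(M-UV)\geq n$. Since $M-UV$ has its entries in $R$, they lie in $\m^n$.
\end{proof}

With the results of Dinh and Rond, this decides linearity for determinantal ideals in every dimension.

\begin{corollary}
Let $k$ be an infinite field and let $1\leq r<\min\{a,b\}$. The ideal of $(r+1)$-minors of a generic $b\times a$ matrix has LAP over $k[[T_1,\ldots,T_d]]$ if and only if $d\leq 2$.
\end{corollary}

\begin{proof}
The case $d=1$ is in \cite{dinh}, and the case $d=2$ is Theorem \ref{main}. For a $2\times 2$ matrix $N$, consider the block diagonal matrix with blocks $N$ and the identity of size $r-1$, padded with zeros. Its $(r+1)$-minors generate $(\det N)$. If it is congruent modulo $\m^n$ to a matrix of rank at most $r$, then taking a Schur complement shows that $N$ is congruent modulo $\m^n$ to a singular matrix. So LAP for the minors implies LAP for $XY-ZW$. This fails for $d\geq 3$ by \cite[Th\'eor\`eme 5.1]{rond2}.
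\end{proof}

\section{Curves And Polynomials In Two Variables}

This section is independent of the previous one. The field and the dimension of the base ring are now arbitrary. We shall reduce every curve to the cusp, and treat the cusp with the derived direct summand theorem.

\begin{theorem}\label{bhatt}\cite[Theorem 6.1]{bhatt}
Let $G$ be a regular Noetherian ring and let $Y\to\operatorname{Spec}G$ be proper and surjective. Then $G\to R\Gamma(Y,\OO_Y)$ splits in the derived category of $G$-modules.
\end{theorem}

In the next proof an ideal membership is verified on a blowup and then descended by this splitting. The same device gives theorems of Brian\c{c}on--Skoda type; compare \cite{mmrs}.

\begin{lemma}\label{cusp}
Let $(R,\m)$ be a regular local ring, and let $a,b\in R$ satisfy $b^2-a^3\in\m^{18n}$. Then there is $u\in R$ with $a\equiv u^2$ and $b\equiv u^3\pmod{\m^n}$.
\end{lemma}

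\begin{proof}
We may assume that $R$ is complete. If $a\in\m^n$, then $b\in\m^n$ and we take $u=0$. So let $\ord a<n$, and put $h=3n$.

The extended Rees algebra $G=R[\m T,T^{-1}]$ is an excellent regular domain. Put $z=T^{-1}$. The degree zero part of $z^iG$ is $\m^i$, so $\epsilon=b^2-a^3$ lies in $z^{6h}G$. Let $Y$ be the normalized blowup of the ideal $(a,z^{2h})$ of $G$. It is covered by a chart $Y_1$ on which $z^{2h}$ divides $a$, and a chart $Y_2$ on which $a$ divides $z^{2h}$.

On $Y_1$ we have $b^2\in z^{6h}\OO_Y$, hence $b\in z^{3h}\OO_Y$ by normality. On $Y_2$ we have
$$(b/a)^2=a+\epsilon/a^2\in a+z^{2h}\OO_Y.$$
By normality again, $b/a$ is regular on $Y_2$ and is divisible by $z^h$ on $Y_1\cap Y_2$. Thus $0$ on $Y_1$ and $b/a$ on $Y_2$ glue to a section $s$ of $\OO_Y/z^h\OO_Y$, and $as=b$.

Take the cone of multiplication by $z^h$ in Theorem \ref{bhatt}. It follows that the map $G/z^hG\to H^0(Y,\OO_Y/z^h\OO_Y)$ has a $G$-linear retraction. Applying it to $as=b$ gives $b\in aG+z^hG$. In degree zero this says that $b\equiv au\pmod{\m^{3n}}$ for some $u\in R$. Hence $a^2(a-u^2)\in\m^{3n}$. Since $\ord a<n$, we get $a\equiv u^2$ and then $b\equiv u^3\pmod{\m^n}$.
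\end{proof}

The reduction to the cusp uses the description of seminormalization by squares and cubes, for which see Swan \cite{swan}.

\begin{theorem}\label{curves}
Let $k$ be a field and $R=k[[T_1,\ldots,T_d]]$. Every system $\mbf{f}\subseteq k[X_1,\ldots,X_N]$ with $\dim k[X_1,\ldots,X_N]/(\mbf{f})\leq 1$ has LAP over $R$. In particular, every system of polynomials in two variables with coefficients in $k$ has LAP over $R$.
\end{theorem}

\begin{proof}
All homomorphisms below are $k$-algebra homomorphisms. Call a Noetherian $k$-algebra $A$ {\it good} if there is an integer $c$ with the following property: for every $n$ and every $\phi\colon A\to R/\m^{cn}$, the reduction of $\phi$ modulo $\m^n$ lifts to a homomorphism $A\to R$. We must show that $B=k[X_1,\ldots,X_N]/(\mbf{f})$ is good.

Suppose that $\mathfrak{a}_1\cdots\mathfrak{a}_e=0$ for some ideals of $A$, not necessarily distinct. Since $\ord$ is a valuation, any map $A\to R/\m^{en}$ sends some $\mathfrak{a}_i$ into $\m^n/\m^{en}$. So $A$ is good if all the $A/\mathfrak{a}_i$ are good. In particular we may assume that $B$ is reduced.

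A map $B\to R/\m^i$ factors through the completion of $B$ at a maximal ideal with residue field $k$. If this completion is regular, it is $k$ or $k[[y]]$, and the map lifts to $R$. Only finitely many maximal ideals remain. Applying the last paragraph to the minimal primes of their completions, we see that it suffices to prove the following: every complete local $k$-algebra $A$ which is a domain of dimension one with residue field $k$ is good.

Let $V$ be the normalization of $A$ and let $y$ be a uniformizer of $V$. Put $A^+=k+yV$. We first show that $A^+$ is good. If $V$ has residue field $k$, then $A^+=k[[y]]$ and this is clear.

Otherwise choose $\alpha\in V$ whose residue has a minimal polynomial $P$ of degree $e\geq 2$ over $k$. Let $F(Y,Z)=Y^eP(Z/Y)$. Then $F(y,y\alpha)=y^eP(\alpha)$, and $P(\alpha)\in yV$. Given $\phi\colon A^+\to R/\m^{2en}$, let $u_1,u_2,u_3\in\m$ represent the images of $y$, $y\alpha$ and $P(\alpha)$. Since $P$ has no root in $k(T_1,\ldots,T_d)$, a look at initial forms gives
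$$2en\leq\ord\big(F(u_1,u_2)-u_1^eu_3\big)=e\min\{\ord u_1,\ord u_2\}.$$
Hence $\ord u_1\geq 2n$. The square of any element of $yV$ lies in $yA^+$, so $\phi(yV)$ vanishes modulo $\m^n$. The reduction of $\phi$ modulo $\m^n$ thus factors through $k$, and so it lifts. This shows that $A^+$ is good.

For large $i$ we have $y^iV\subseteq A$. For $i\geq 1$, the square and the cube of an element of $y^iV$ lie in $y^{i+1}V$. Thus $A^+$ is obtained from $A$ by finitely many extensions $A_1\subset A_2=A_1[z]$ with $0\neq z\in yV$ and $z^2,z^3\in A_1$. It remains to show that $A_1$ is good if $A_2$ is. Consider the surjection
$$A_3=A_1[Z]/(Z^2-z^2,Z^3-z^3)\longrightarrow A_2.$$
It becomes an isomorphism when $z^2$ is inverted. The only prime of $A_3$ containing $z^2$ is the preimage of the maximal ideal of $A_2$. So the kernel lies in every prime of $A_3$ and is nilpotent. Therefore $A_3$ is good. By Lemma \ref{cusp}, the reduction modulo $\m^n$ of any map $A_1\to R/\m^{18n}$ extends to $A_3$. Hence $A_1$ is good.
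\end{proof}

\noindent\textbf{Example}. Let $i$ and $j$ be coprime positive integers, and apply Theorem \ref{curves} to $X^i-Y^j$. Since $R$ is factorial, there is a constant $c$ such that, if $g^i$ is a $j$-th power modulo $\m^{cn}$, then $g$ is a $j$-th power modulo $\m^n$. Rond proved this in \cite{rond3} for $d=2$ and $k$ algebraically closed of characteristic zero, with a doubly exponential function in place of $cn$.

\section{Other Systems In Dimension Two}

\subsection{Classical ideals}

Theorem \ref{main} gives no control on the symmetry of the matrix $UV$. Such control can nevertheless be deduced from it.

\begin{theorem}\label{classical}
Let $R$ be a regular local ring of dimension $2$ containing an infinite field. The following systems have LAP over $R$:
\begin{enumerate}
\item[(i)] the $(r+1)$-minors of a generic symmetric matrix;
\item[(ii)] the $(2r+2)$-Pfaffians of a generic alternating matrix;
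\item[(iii)] the homogeneous ideals of the Segre, Veronese and Pl\"ucker embeddings;
\item[(iv)] the polynomial $X_1Y_1+\cdots+X_NY_N$, for $N\geq 2$.
\end{enumerate}
\end{theorem}

A domain $S$, not necessarily Noetherian, is a {\it Sylvester domain} if every matrix over $S$ of rank $\rho$ factors through $S^\rho$. This notion and its connection with flatness are due to Dicks and Sontag \cite{ds}.

\begin{lemma}\label{tensor}
Let $S$ be a Sylvester domain with fraction field $L$, and let $\mathcal{E}_i\subseteq L^{b_i}$ be subspaces, for $1\leq i\leq s$. Suppose that $T\in S^{b_1}\otimes\cdots\otimes S^{b_s}$ lies in $\mathcal{E}_1\otimes\cdots\otimes\mathcal{E}_s$. Then $E_i=\mathcal{E}_i\cap S^{b_i}$ is the directed union of its free submodules $F_i$ of rank $\dim\mathcal{E}_i$, and $T\in F_1\otimes\cdots\otimes F_s$ whenever the $F_i$ are large enough.
\end{lemma}

\begin{proof}
Take finitely many vectors of $E_i$ that span $\mathcal{E}_i$, and factor the matrix having them as columns through $S^{\dim\mathcal{E}_i}$. The columns of the left factor form a basis of $\mathcal{E}_i$. They generate a free submodule of $E_i$ containing the given vectors. This proves the first assertion, and shows that $E_i$ is flat.

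The quotient of $S^{b_1}\otimes\cdots\otimes S^{b_s}$ by $E_1\otimes\cdots\otimes E_s$ therefore has a filtration with the torsion-free factors
$$E_1\otimes\cdots\otimes E_{i-1}\otimes(S^{b_i}/E_i)\otimes S^{b_{i+1}}\otimes\cdots\otimes S^{b_s}.$$
The class of $T$ in this quotient is torsion, so it is zero. The second assertion follows.
\end{proof}

We pass to a Sylvester domain by an ultraproduct, following the method of \cite{bdld}.

\begin{proof}[Proof of Theorem \ref{classical}]
Suppose that one of the systems $\mbf{f}$ does not have LAP. Then for every $i\geq 1$ there are $n_i$ and a tuple $\mbf{a}_i$ such that $\mbf{f}(\mbf{a}_i)\subseteq\m^{in_i}$, while $\mbf{a}_i$ is not congruent modulo $\m^{n_i}$ to a solution.

Fix a nonprincipal ultrafilter on the positive integers. Let $\mathfrak{p}\subset\prod_iR$ consist of the sequences $(g_i)$ such that $\ord(g_i)/n_i\to\infty$ along the ultrafilter. This ideal is prime because $\ord$ is a valuation. Put $S=(\prod_iR)/\mathfrak{p}$. The sequence $(\mbf{a}_i)$ defines a solution $\mbf{a}$ of $\mbf{f}=0$ over $S$.

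Suppose that $(M_i)$ represents a matrix of rank $\rho$ over $S$. Then $\ord I_{\rho+1}(M_i)/n_i\to\infty$. Theorem \ref{main} gives products $U_iV_i$ through $R^\rho$ with $\ord(M_i-U_iV_i)/n_i\to\infty$. So $S$ is a Sylvester domain.

We apply Lemma \ref{tensor}, taking all the $F_i$ equal when the tensor is symmetric or alternating. It gives the following expressions for $\mbf{a}$, with all parameters in $S$.

In case (i), $\mbf{a}=UBU^{\mathrm{t}}$, where $U$ has $r$ columns and $B$ is symmetric. In case (ii) the same holds, with $2r$ columns and $B$ alternating. In case (iii), $\mbf{a}$ is a decomposable tensor over $L$. We get, respectively,
$$\mbf{a}=\lambda\,u_1\otimes\cdots\otimes u_s,\qquad \mbf{a}=\lambda\,u^{\otimes s},\qquad \mbf{a}=\lambda\,u_1\wedge\cdots\wedge u_s.$$

In case (iv) write $\mbf{a}=(\mbf{x},\mbf{y})$. Choose a hyperplane $\mathcal{E}\subset L^N$ that contains $\mbf{y}$ and is annihilated by $\mbf{x}$. The linear form $\mbf{x}$ corresponds to an alternating $(N-1)$-tensor lying in $\mathcal{E}^{\otimes(N-1)}$. Choose the free module in Lemma \ref{tensor} large enough to contain $\mbf{y}$, and let the columns of $U$ be a basis of it. Then $\mbf{y}=U\mbf{z}$ for a vector $\mbf{z}$ over $S$. Also $\mbf{x}$ is $\lambda$ times the vector of signed maximal minors of $U$, for some $\lambda\in S$.

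In each case we have $\mbf{a}=\psi(\mbf{c})$, where $\mbf{c}$ is a tuple over $S$ and $\psi$ is a polynomial map with integer coefficients such that $\mbf{f}\circ\psi=0$ identically. Represent $\mbf{c}$ by a sequence $(\mbf{c}_i)$. For some $i$, the solution $\psi(\mbf{c}_i)$ is congruent to $\mbf{a}_i$ modulo $\m^{n_i}$. This is a contradiction.
\end{proof}

\subsection{A cubic cone}

The hypersurface $XY=ZW$ is normal and has an isolated singularity, while $X^2=ZY^2$ has neither property. These two properties do not by themselves account for Theorem \ref{main}. The following example uses a truncated binomial series, in the manner of \cite{rond1}.

Let $k$ have characteristic zero, let $R=k[[x,t]]$, and let $f=X^3+Y^3+Z^3$. For $n\geq 2$ put $s=x^{3n}/t^3$ and
$$a_1=t^n,\qquad a_2=x^nt^{n-1},\qquad a_3=-t^n\sum_{0\leq i\leq n/3}\binom{1/3}{i}s^i.$$
These elements lie in $R$. The value $f(\mbf{a})$ is $t^{3n}s^{\lfloor n/3\rfloor+1}$ times a polynomial in $s$, so $\ord f(\mbf{a})\geq n^2$.

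Suppose that $\mbf{b}$ is a solution with $\mbf{b}\equiv\mbf{a}\pmod{\m^{2n}}$. It defines a rational map from $\operatorname{Spec}R$ to a smooth plane cubic. This map is resolved by blowing up points, and the exceptional curves are contracted because they are rational. So it is a morphism, which means that the ideal $(b_1,b_2,b_3)$ is principal. Comparing orders, we see that $b_1$ generates it. Hence $x^nt^{n-1}\in(t^n)+\m^{2n}$, which is false. The Artin function of $f$ thus satisfies $\beta(2n)>n^2$.

\begin{remark}
Our proof of Theorem \ref{main} uses general elements of a coefficient field. We do not know whether the theorem holds when the residue field is finite, or in mixed characteristic. The last example also suggests a question. Does the cone over a smooth, projectively normal complex variety have LAP over $\mathbb{C}[[T_1,T_2]]$ exactly when the variety is rationally connected?
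\end{remark}

\end{document}
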